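\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\dt}{\triangle t}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Carleman estimates without time-step restriction and optimal controllability of fully-discrete parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Carleman estimate for the implicit Euler, finite-difference approximation of the heat operator on a cube. The large parameter is not restricted by the time step $\dt$, and in dimension one it is not restricted by the mesh size $h$ either. For bounded space-time potentials and Lipschitz nonlinearities, we deduce that uniformly bounded controls reach a target of size $\exp\big(-c\,\dt^{-1}\log(1+\dt\min\{h^{-2},\dt^{-2}\})\big)$, and we show that this rate is optimal in general. In dimension one, the state can be driven exactly to zero at time $T$ by uniformly bounded controls if and only if $L_\omega\limsup\dt/h<T$, where $L_\omega$ is the largest distance to the control region. We also find the order of the logarithm of the cost near this threshold.
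\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=(0,L)^d$ with $d\ge1$, let $\omega\subset\Omega$ be open and nonempty, and let $T>0$. Our starting point is the control system
\begin{equation}\label{eq:cont}
\begin{cases}
y_t-\Delta y+a(t,x)y+f(y)=\mathbf 1_\omega v&\text{in }(0,T)\times\Omega,\\
y=0&\text{on }(0,T)\times\partial\Omega,\\
y(0)=g&\text{in }\Omega,
\end{cases}
\end{equation}
where $a$ is bounded and $f$ is globally Lipschitz with $f(0)=0$. Such equations are null controllable: for each $g$, some control $v$ gives $y(T)=0$. This goes back to Lebeau and Robbiano \cite{LR95} and to Fursikov and Imanuvilov \cite{FI96}.

After discretization, controls that stay bounded under refinement can in general only bring the state into a small ball. We ask how small this ball can be, and when it can be reduced to a point.

\subsection{Discrete setting}

For integers $N,M\ge1$, put $h=L/(N+1)$, $\dt=T/M$, $\Omega_h=\Omega\cap h\Z^d$ and $\omega_h=\omega\cap h\Z^d$. A \emph{grid function} is a real function on $\Omega_h$, extended by zero to $h\Z^d$. With $\mathcal E=\{\pm he_1,\dots,\pm he_d\}$, set
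\[
\delta_\xi z(x)=z(x+\xi)-z(x),\qquad
\widetilde\Delta_h=h^{-2}\sum_{\xi\in\mathcal E}\delta_\xi,\qquad
|\nabla_hz|^2=\frac1{2h^2}\sum_{\xi\in\mathcal E}(\delta_\xi z)^2 .
\]
The Dirichlet Laplacian $\Delta_hz$ is the restriction of $\widetilde\Delta_hz$ to $\Omega_h$. We use the inner product $(y,z)=h^d\sum_{x\in h\Z^d}y(x)z(x)$, its norm $\|\cdot\|$, and $\|z\|_\omega=\|\mathbf 1_\omega z\|$. Then $\|\nabla_hz\|^2=(-\Delta_hz,z)$. For sequences of grid functions,
\[
\|z\|_Q^2=\dt\sum_{n=1}^M\|z^n\|^2,\qquad \|z\|_{Q_\omega}^2=\dt\sum_{n=1}^M\|z^n\|_\omega^2,\qquad
(Pz)^n=\frac{z^n-z^{n-1}}{\dt}-\Delta_hz^n .
\]
The fully-discrete version of \eqref{eq:cont} is
\begin{equation}\label{eq:sys}
(Py)^n+a^ny^n+f(y^n)=\mathbf 1_\omega v^n\quad(1\le n\le M),\qquad y^0=g .
\end{equation}
We assume throughout that $f\in C^1(\R)$, $f(0)=0$, and, for some $A\ge1$,
\begin{equation}\label{eq:A}
\|a\|_\infty+\|f'\|_\infty\le A,\qquad A\dt\le1/2 .
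\end{equation}
Each step of \eqref{eq:sys} is then uniquely solvable, by strong monotonicity.

\begin{defi}
System \eqref{eq:sys} is \emph{$(K,\rho)$-controllable} if for each $g$ there is a control $v$ with $\|v\|_{Q_\omega}\le K\|g\|$ and $\|y^M\|\le\rho\|g\|$. We call $K$ the cost and $\rho$ the target.
\end{defi}

We review what is known about $\rho$ when $K$ has to stay bounded.

\smallskip
\textbf{Space-discrete setting.} For the one-dimensional heat equation without potential, L\'opez and Zuazua \cite{LZ98} obtained uniform null controllability. Time-independent coefficients are treated by spectral methods in \cite{BHL10,ABM18}. For $d\ge2$, an example of Kavian reported in \cite{Zua05} shows that $\rho=0$ may be impossible. For time-dependent potentials and semilinear equations, Boyer and Le Rousseau \cite{BLR14} reach $\rho=e^{-c/h}$.

\smallskip
\textbf{Time-discrete setting.} Here even approximate controllability fails \cite{Zhe08}. Autonomous problems are handled by filtering \cite{Zhe08,EV10} or by the moment method \cite{BHS24}. With potentials, Boyer and Hern\'andez-Santamar\'ia \cite{BHS20} reach $\rho=\exp(-c\,\dt^{-1/4})$.

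\smallskip
\textbf{Fully-discrete setting.} For linear autonomous equations, Boyer, Hubert and Le Rousseau \cite{BHL11} obtain $\rho=\exp(-ch^{-\gamma})$ when $\dt\le Ch^\gamma$, $0<\gamma\le2$. System \eqref{eq:sys} was studied for $d=1$ by Gonz\'alez Casanova and Hern\'andez-Santamar\'ia \cite{GH21}, whose paper is our point of departure. If $s$ denotes the largest value of the Carleman parameter, their Carleman estimate requires, for fixed $T$, that $sh$ and $s^4\dt$ be small. It gives $\rho=\exp(-ch^{-1/\vartheta})$ when $\dt\le T^{-2}h^{4/\vartheta}$ and $\vartheta\in\{1,2,3,4\}$. The same restrictions appear in the extensions to dynamic boundary conditions \cite{LMPZ23} and to higher dimensions \cite{Per24}. Recently, L\"u and Wang \cite{LW26} transferred the continuous Carleman estimate to finite-difference and finite-element schemes in the range $s\le c\min\{h^{-4/5},\dt^{-2/5}\}$. To our knowledge, the best targets available for bounded space-time potentials are therefore
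\begin{equation}\label{eq:old}
\exp\big(-c\min\{h^{-1},\dt^{-1/4}\}\big)\qquad\text{and}\qquad\exp\big(-c\min\{h^{-4/5},\dt^{-2/5}\}\big).
\end{equation}

\subsection{Statement of the main results}

Unless stated otherwise, constants are positive and depend only on $d$, $L$ and $\omega$.

\subsubsection{Carleman estimate}

Fix $x_0$ and $r>0$ such that $\{|x-x_0|\le r\}\subset\omega$, and put
\begin{equation}\label{eq:phi}
\varphi(x)=e^{-\lambda|x-x_0|^2/2},\qquad\lambda=3/r^2 .
\end{equation}

\begin{theo}\label{th:carleman}
There exist $C,s_0\ge1$ and $\eps_0,h_0\in(0,1]$ with the following property. Let $h\le h_0$, $\dt>0$, $M\ge1$ and $s\ge s_0$. If $d\ge2$, assume also that $sh\le\eps_0$. Let $w_0,\dots,w_M$ be positive numbers whose ratios $b_n=w_n/w_{n-1}$ satisfy
\begin{equation}\label{eq:b}
b_n\le1+\eps_0s^2\dt\quad(1\le n\le M),\qquad b_n^2-b_{n+1}^2\le\eps_0s^3\dt^2\quad(1\le n<M).
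\end{equation}
Then, for every sequence of grid functions with $u^0=u^M=0$, the sequence $z^n=w_ne^{s\varphi}u^n$ satisfies
\begin{equation}\label{eq:carleman}
s^{-1}\|\Delta_hz\|_Q^2+s\|\nabla_hz\|_Q^2+s^3\|z\|_Q^2\le C\|we^{s\varphi}Pu\|_Q^2+Cs^3e^{Csh}\|z\|_{Q_\omega}^2 .
\end{equation}
\end{theo}

The conditions \eqref{eq:b} concern only the time weight, and they can be met for all $s$ and $\dt$. Thus $\dt$ places no bound on $s$, and for $d=1$ neither does $h$. For $d\ge2$ a bound $s\le C/h$ is unavoidable (Remark~\ref{rk:sh}).

Our weight differs from the one in \cite{GH21}. It is the product of a function of time and a function of space, so the time and space parts of the conjugated operator commute exactly and no expansion in $\dt$ is needed. In space we combine the convexification of \cite{FI96} with an exact formula for the commutator. Formulas of this type, and their use beyond the scale $1/h$, come from the study of unique continuation on lattices \cite{FV17,FRRS21,FRS24}.

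\subsubsection{Controllability results}

\begin{theo}\label{th:relaxed}
There exist $C,c,h_0$ with the following property. Let $\eta\in(0,1)$ and
\[
s_*=A^{2/3}+\frac1{\eta T},\qquad
\Lambda=\begin{cases}\eta M&\text{if }d=1,\\ \min\{\eta M,1/h\}&\text{if }d\ge2.\end{cases}
\]
If $h\le h_0$ and $\Lambda\ge Cs_*$, then \eqref{eq:sys} is $(K,\rho)$-controllable with
\[
K=e^{C(s_*+AT)},\qquad\rho=K\,(1+c\,\dt\,\Lambda^2)^{-(1-\eta)M}.
\]
\end{theo}

The hypotheses ask that $h$ and $\dt$ be small, independently of each other. For fixed $T$, $A$ and $\eta$ we get, in every dimension,
\[
\log\frac1\rho\ \ge\ c'\begin{cases}
h^{-2}&\text{if }\dt\le h^2,\\
\dt^{-1}\log(1+\dt/h^2)&\text{if }h^2\le\dt\le h,\\
\dt^{-1}\log(1/\dt)&\text{if }\dt\ge h .
\end{cases}
\]
This improves \eqref{eq:old} in every regime. For $\dt=h$, for example, the exponents $h^{-1/4}$ and $h^{-2/5}$ become $h^{-1}\log(1/h)$.

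In dimension one the target can often be removed. Put
\[
L_\omega=\max_{x\in\overline\Omega}\dist(x,\omega),\qquad N_\omega=h^{-1}\max_{x\in\Omega_h}\dist(x,\omega_h).
\]

\begin{theo}\label{th:exact}
Let $d=1$, and let $\omega$ be a finite union of open intervals with $L_\omega>0$. There exist $C,h_0$ such that the following holds for $h\le h_0$.
\begin{enumerate}
\item[(i)] If $M\le N_\omega$, there is a datum $g$ that no control drives to zero.
\item[(ii)] If $M>N_\omega$ and $\tau=T-N_\omega\dt$, then \eqref{eq:sys} is $(K,0)$-controllable with
\[
K=\exp\Big(CAT+C\min\big\{\dt^{-1/2},\,A^{2/3}+\tau^{-1}\big\}\Big).
\]
\item[(iii)] If $M>N_\omega$ and \eqref{eq:sys} is $(K,0)$-controllable, then $K\ge c\exp(c\min\{\dt^{-1/2},\tau^{-1}\})$, where $c$ depends also on $T$ and $A$.
\end{enumerate}
\end{theo}

Once $h$ is smaller than the length of each component of $\omega$, we have $|N_\omega h-L_\omega|\le h$. Hence $|\tau-(T-L_\omega\dt/h)|\le\dt$, and the theorem gives the following criterion.

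\begin{cor}
Let $d=1$, let $\omega$ be as in Theorem~\ref{th:exact}, and fix $T$ and $A$. Consider a sequence of systems \eqref{eq:sys} with $h\to0$ and $\dt\to0$. There is a $K$ for which all but finitely many of them are $(K,0)$-controllable if and only if
\[
L_\omega\,\limsup\frac{\dt}{h}<T .
\]
\end{cor}

The last result shows that Theorem~\ref{th:relaxed} is sharp, already for the heat equation.

\begin{theo}\label{th:lower}
Let $a=0$, $f=0$ and $L_\omega>0$. There exist $C,c,h_0$, depending also on $T$, such that the following holds if $h\le h_0$ and \eqref{eq:sys} is $(K,\rho)$-controllable.
\begin{enumerate}
\item[(i)] Whatever the value of $K$, we have $\rho\ge(1+C\dt\min\{M,1/h\}^2)^{-M}$ in each of these cases: $M\le c/h$; $d=1$ and $M\le N_\omega$; $d\ge2$ and $\omega$ does not meet the hyperplane $\{x_1=x_2\}$.
\item[(ii)] If $M\le c/h$, $\eta\in(0,1)$ and $K\le c\exp(c\min\{1/\eta,\sqrt M\})$, then $\rho\ge c\,(1+CM)^{-(1-\eta)M}$.
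\end{enumerate}
\end{theo}

For $d=1$ and $\omega$ as in Theorem~\ref{th:exact}, the smallest possible target is thus $0$ if $M>N_\omega$, and $M^{-(1+o(1))M}$ otherwise. Part (ii) shows that one cannot take $\eta=0$ in Theorem~\ref{th:relaxed} while keeping the cost bounded, and that the dependence $e^{C/\eta}$ of the cost is the right one.

\subsection{Outline}

Section~\ref{sec:carleman} proves Theorem~\ref{th:carleman}, up to two computations in space that are carried out in Appendix~\ref{app}. Section~\ref{sec:control} derives the observability inequalities and constructs the controls, which proves Theorems~\ref{th:relaxed} and~\ref{th:exact}(ii). Section~\ref{sec:further} contains the lower bounds and some remarks.

\section{Fully-discrete Carleman estimate}\label{sec:carleman}

\subsection{The change of variable}

Put $\Phi=s\varphi$ and $B=e^\Phi(-\Delta_h)e^{-\Phi}$, that is,
\begin{equation}\label{eq:B}
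Bz(x)=h^{-2}\sum_{\xi\in\mathcal E}\big(z(x)-e^{-\delta_\xi\Phi(x)}z(x+\xi)\big),\qquad x\in\Omega_h .
\end{equation}
The adjoint $B^*$ is obtained by changing $\Phi$ into $-\Phi$. The symmetric part $H=(B+B^*)/2$ is obtained by replacing the exponential with $\cosh\delta_\xi\Phi(x)$.

On sequences $(z^n)_{1\le n\le M}$, with the convention $z^0=0$, define
\[
(Sz)^n=b_nz^{n-1},\qquad G=\frac{I-S}{\dt},\qquad G_0=\frac{G+G^*}2 .
\]
For $u$ and $z$ as in Theorem~\ref{th:carleman}, we have
\[
we^{\Phi}Pu=Xz,\qquad X=G+B .
\]
Let $Y=G_0+H$ be the symmetric part of $X$. The parallelogram law gives $\|Xz\|_Q^2+\|X^*z\|_Q^2\ge2\|Yz\|_Q^2$. Since $G$ acts only in time and $B$ only in space, $G^*$ commutes with $B$, and so $(Gz,Bz)_Q=(G^*z,B^*z)_Q$. Therefore
\begin{equation}\label{eq:split}
\|Xz\|_Q^2\ge\|Yz\|_Q^2+\tfrac12\big(\|Gz\|_Q^2-\|G^*z\|_Q^2\big)+\dt\sum_{n=1}^M\mathcal C(z^n),
\end{equation}
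where $\mathcal C(z)=\frac12(\|Bz\|^2-\|B^*z\|^2)$ for a grid function $z$.

\subsection{Estimates in the time variable}

\begin{lem}\label{lem:time}
Assume \eqref{eq:b}. Then $G_0+\eps_0s^2$ is a nonnegative operator. Moreover, if $z^M=0$, then $\|Gz\|_Q^2-\|G^*z\|_Q^2\ge-\eps_0s^3\|z\|_Q^2$.
\end{lem}

\begin{proof}
The norm of $S$ is at most $1+\eps_0s^2\dt$, which gives the first claim. For the second,
\[
\dt^2\big(\|Gz\|_Q^2-\|G^*z\|_Q^2\big)=\|Sz\|_Q^2-\|S^*z\|_Q^2
=\dt\sum_{n=1}^{M-1}b_{n+1}^2\|z^n\|^2-\dt\sum_{n=2}^Mb_n^2\|z^n\|^2 .
\]
As $z^M=0$, this is at least $\dt\sum_{n=1}^{M-1}(b_{n+1}^2-b_n^2)\|z^n\|^2$, and \eqref{eq:b} applies.
\end{proof}

\subsection{Estimates in the space variable}

Put $\mu=3\lambda\varphi$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:small}
There exist $C,c,s_0,h_0$ and $\eps_1\in(0,1]$ such that, if $h\le h_0$, $s\ge s_0$ and $sh\le\eps_1$, every grid function satisfies
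\[
\mathcal C(z)+2s(Hz,\mu z)\ge cs^3\|z\|^2-Cs^3\|z\|_\omega^2 .
\]
\end{lem}

\begin{lem}\label{lem:large}
Let $d=1$. There exist $C,c,h_0$ such that, if $h\le h_0$ and $sh\ge\eps_1$, every grid function satisfies
\[
\mathcal C(z)\ge cs^3\|z\|^2-Cs^3e^{Csh}\|z\|_\omega^2 .
\]
\end{lem}

\subsection{Conclusion of the proof of Theorem~\ref{th:carleman}}

We will choose $\eps_0\le\eps_1$. Suppose first that $sh\le\eps_1$. Multiplication by $\sqrt\mu$ commutes with $G_0$, so Lemma~\ref{lem:time} gives $(G_0z,\mu z)_Q\ge-C\eps_0s^2\|z\|_Q^2$. Hence
\[
\tfrac12\|Yz\|_Q^2\ge2s(Yz,\mu z)_Q-2s^2\|\mu z\|_Q^2\ge2s(Hz,\mu z)_Q-C(\eps_0s^3+s^2)\|z\|_Q^2 .
\]
Insert this in \eqref{eq:split} and use Lemmas~\ref{lem:time} and~\ref{lem:small}. For $\eps_0$ small and $s_0$ large we get
\begin{equation}\label{eq:almost}
\|Yz\|_Q^2+s^3\|z\|_Q^2\le C\|Xz\|_Q^2+Cs^3\|z\|_{Q_\omega}^2 .
\end{equation}
The nonzero entries of $H+\Delta_h$ are $h^{-2}(1-\cosh\delta_\xi\Phi)=O(s^2)$, so this operator has norm at most $Cs^2$. The operators $G_0+\eps_0s^2$ and $-\Delta_h$ are nonnegative and commute. It follows that
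\[
\|\Delta_hz\|_Q\le\|(G_0+\eps_0s^2-\Delta_h)z\|_Q\le\|Yz\|_Q+Cs^2\|z\|_Q .
\]
With \eqref{eq:almost}, this bounds the first and third terms on the left of \eqref{eq:carleman}.

Suppose now that $d=1$ and $sh\ge\eps_1$. For $\eps_0$ small, \eqref{eq:split} and Lemmas~\ref{lem:time} and~\ref{lem:large} bound $s^3\|z\|_Q^2$ directly, and $\|\Delta_hz\|_Q\le4h^{-2}\|z\|_Q\le Cs^2\|z\|_Q$.

In both cases, the inequality $2s\|\nabla_hz\|_Q^2\le s^{-1}\|\Delta_hz\|_Q^2+s^3\|z\|_Q^2$ completes the proof.\qed

\section{Relaxed and exact null controllability}\label{sec:control}

After reversing time, the adjoint of \eqref{eq:sys} with $f=0$ is
\begin{equation}\label{eq:adj}
(Pu)^n+\check a^nu^n=0\quad(1\le n\le M),\qquad\check a^n=a^{M+1-n}.
\end{equation}
The matrices $I-\dt\Delta_h+\dt\,a^n$ are symmetric, and a summation by parts gives
\begin{equation}\label{eq:dual}
(y^M,u^0)=(g,u^M)+\dt\sum_{n=1}^M(\mathbf 1_\omega v^n,u^{M+1-n}).
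\end{equation}
We shall prove, for all potentials with $\|\check a\|_\infty\le A$, the observability inequality
\begin{equation}\label{eq:obs}
\|u^M\|\le K\|u\|_{Q_\omega}+\rho\|u^0\|,
\end{equation}
with $K$ and $\rho$ as in Theorem~\ref{th:relaxed} or Theorem~\ref{th:exact}(ii).

We may assume that the potential is nonnegative. Indeed, put $\theta=1-A\dt\in[\frac12,1)$. The sequence $\theta^nu^n$ solves \eqref{eq:adj} with potential $\check a+A$ and time step $\dt/\theta\in[\dt,2\dt]$, and $\theta^{-M}\le e^{2AT}$. So the change of unknown only affects the constants in the two theorems. In Sections~\ref{sec:obs} and~\ref{sec:side} we therefore assume that
\begin{equation}\label{eq:pos}
0\le\check a\le2A,\qquad A\dt\le1,\qquad h\le h_0 .
\end{equation}
In particular $\dt\le1$, and $\|u^n\|$ is nonincreasing in $n$.

\subsection{A fully-discrete observability inequality}\label{sec:obs}

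Call $s$ \emph{admissible} if $s\ge s_1A^{2/3}$ and, when $d\ge2$, also $sh\le\eps_0$. Here $s_1\ge s_0$ is a large constant. Put
\[
\beta(s)=1+\eps_0s^2\dt,\qquad O_m=\Big(\dt\sum_{n=1}^m\|u^n\|_\omega^2\Big)^{1/2}.
\]

\begin{prop}\label{pr:block}
There is $C_1\ge1$ such that, for every admissible $s$, every $m\ge1$ and every solution of \eqref{eq:adj} on $m$ steps,
\begin{equation}\label{eq:block}
\|u^m\|\le e^{C_1s}\big(O_m+\beta(s)^{-m}\|u^0\|\big).
\end{equation}
\end{prop}

\begin{proof}
Write $\beta=\beta(s)=1+\alpha$, $\kappa=\eps_0s^3\dt^2$ and $\ell=\lceil(s^2\dt)^{-1}\rceil$. Then
\begin{equation}\label{eq:elem}
\beta\le1+s^2\le e^s,\qquad\ell\dt\ge s^{-2},\qquad\beta^\ell\le e\beta\le e^{2s},\qquad\kappa\ge\alpha^2/s .
\end{equation}
Let $p\ge1$ be an integer to be chosen, and put $k=m-\ell-p$. Suppose for now that $k\ge2\ell$.

\textbf{Step 1. The time weight.} Define $w$ by $w_k=1$ and
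\[
b_n^2=\min\big\{\beta^2,\ \beta^{-2}+\kappa\max\{k-n,0\}\big\}.
\]
Then \eqref{eq:b} holds, and
\begin{equation}\label{eq:w}
w_n=\beta^{k-n}\quad(n\ge k),\qquad\beta^{n-k}\le w_n\le\Pi\beta^{n-k}\quad(n\le k),
\end{equation}
where
\[
\Pi^2=\prod_{j\ge0}\max\Big\{1,\frac{\beta^2}{\beta^{-2}+\kappa j}\Big\}.
\]
We claim that $\Pi\le e^{12s}$. If $\alpha\le1$, the $j$th factor exceeds $1$ only when $\kappa j<\beta^2-\beta^{-2}\le5\alpha$. There are at most $1+5s/\alpha$ such factors, each at most $\beta^4\le e^{4\alpha}$, so $\Pi^2\le e^{4+20s}$. If $\alpha\ge1$, then $\beta^2/\kappa\le4s$, so $\Pi^2\le\beta^4\prod_{1\le j\le4s}(4s/j)\le\beta^4e^{4s}\le e^{8s}$. This proves the claim.

\textbf{Step 2. Cutting off in time.} Let $\chi_n=\min\{1,n/\ell,(m-n)/\ell\}$. Then
\[
(P(\chi u))^n=-\check a^n\chi_nu^n+\frac{\chi_n-\chi_{n-1}}{\dt}\,u^{n-1}.
\]
Apply Theorem~\ref{th:carleman} to $\chi u$ on $m$ steps. For $s_1$ large, the potential term is absorbed by $s^3\|z\|_Q^2$.

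The difference $\chi_n-\chi_{n-1}$ equals $\pm1/\ell$ on two ranges of $n$ and vanishes elsewhere. For $n\le\ell$ we have $w_n\le\Pi\beta^{\ell-k}$ and $\|u^{n-1}\|\le\|u^0\|$. For $n>m-\ell$ we have $w_n\le\beta^{-p}$ and $\|u^{n-1}\|\le\|u^k\|$. Also $w_n\le\Pi$ for all $n$, and $1\le e^{s\varphi}\le e^s$. On the left of \eqref{eq:carleman} we keep only the indices $k-\ell<n\le k$. There $\chi_n=1$, $w_n\ge\beta^{-\ell}$ and $\|u^n\|\ge\|u^k\|$. We obtain
\[
s^3\ell\dt\,\beta^{-2\ell}\|u^k\|^2\le Ce^{2s}\Big(\frac{\Pi^2\beta^{2\ell-2k}\|u^0\|^2+\beta^{-2p}\|u^k\|^2}{\ell\dt}+s^3e^{Csh}\Pi^2O_m^2\Big).
\]
By \eqref{eq:elem} and Step 1, there is a constant $C_0$, independent of $p$, such that
\[
\|u^k\|\le e^{C_0s}\big(O_m+\beta^{2\ell+p-m}\|u^0\|+\beta^{-p}\|u^k\|\big).
\]

\textbf{Step 3. Choice of $p$.} Let $p$ be the least integer with $\beta^p\ge2e^{C_0s}$. Then $\beta^{3\ell+p}\le e^{Cs}$ by \eqref{eq:elem}. If $k\ge2\ell$, the last term above is absorbed, and \eqref{eq:block} follows since $\|u^m\|\le\|u^k\|$. If $k<2\ell$, then $\beta^m\le\beta^{3\ell+p}\le e^{Cs}$, and \eqref{eq:block} follows from $\|u^m\|\le\|u^0\|$.
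\end{proof}

We now remove the factor $e^{C_1s}$ by the iteration of Lebeau and Robbiano \cite{LR95}, in the telescoping form due to Miller \cite{Mil10}.

\begin{prop}\label{pr:iter}
There is $C_2\ge s_1$ with the following property. Let $\eta\in(0,1)$, $m\ge1$ and $\sigma=C_2\big(A^{2/3}+(\eta m\dt)^{-1}\big)$. If $s$ is admissible and $\sigma\le s\le\eta m/C_2$, then every solution of \eqref{eq:adj} on $m$ steps satisfies
\[
\|u^m\|\le e^{4C_1\sigma}\big(O_m+\beta(s)^{-(1-\eta)m}\|u^0\|\big).
\]
\end{prop}

\begin{proof}
Put $\sigma_j=2^{j-J}s$ for $0\le j\le J$, with $J\ge0$ chosen so that $\sigma\le\sigma_0<2\sigma$. All the $\sigma_j$ are admissible. For $j<J$ let $m_j=\lceil3C_1\sigma_j/\log\beta(\sigma_j)\rceil$. Since $\log(1+\alpha)\ge\alpha/(1+\alpha)$, we have $m_j\le C(\sigma_j+(\sigma_j\dt)^{-1})$. Hence, for $C_2$ large,
\[
\sum_{j<J}m_j\le C\Big(s+\frac1{\sigma\dt}\Big)\le\frac{2C}{C_2}\,\eta m\le\eta m .
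\]
Put $m_J=m-\sum_{j<J}m_j\ge(1-\eta)m$ and $n_j=m_j+\dots+m_J$, with $n_{J+1}=0$. Apply \eqref{eq:block} with parameter $\sigma_j$ between the times $n_{j+1}$ and $n_j$. The numbers $W_j=e^{-2C_1\sigma_j}\|u^{n_j}\|$ then satisfy
\[
W_j\le e^{-C_1\sigma_j}O_m+W_{j+1}\quad(j<J),\qquad W_J\le e^{-C_1\sigma_J}O_m+\beta(s)^{-m_J}\|u^0\| .
\]
Add these inequalities, and use $n_0=m$ and $\sum_je^{-C_1\sigma_j}\le\sum_je^{-2^j}\le1$.
\end{proof}

Take $m=M$ and $s=\min\{\eps_0,1/C_2\}\Lambda$. The hypothesis $\Lambda\ge Cs_*$ of Theorem~\ref{th:relaxed} ensures that $s\ge\sigma$, and we obtain \eqref{eq:obs} with the values of $K$ and $\rho$ in that theorem.

\subsection{Removing the remainder in dimension one}\label{sec:side}

Let $d=1$, let $\omega$ be as in Theorem~\ref{th:exact}, and let $M>N_\omega$. We take $h_0$ so small that $N_\omega\ge2$, $N_\omega h\ge L_\omega/2$, and every point of $\omega_h$ has a neighbour in $\omega_h$. Solving the equation in the $x$ direction gives an inequality with no remainder, but with a large constant.

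\begin{lem}\label{lem:side}
There is $C_3$ such that $\|u^{N_\omega+1}\|\le\exp(2T+C_3\dt^{-1/2})\|u\|_{Q_\omega}$ for every solution of \eqref{eq:adj}.
\end{lem}

\begin{proof}
Let $x\in\Omega_h\setminus\omega_h$, and let $y_0$ be a point of $\omega_h$ nearest to $x$. Choose the sign in $y_j=y_0\pm jh$ so that $x=y_k$ with $1\le k\le N_\omega$. Since $y_1\notin\omega_h$, we have $y_{-1}\in\omega_h$. Put $\gamma=2h\dt^{-1/2}$ and, for $0\le j\le k$,
\[
U_j=\max_{j<n\le N_\omega+1}|u^n(y_j)|,\qquad V_j=\gamma^{-1}\max_{j<n\le N_\omega+1}|u^n(y_j)-u^n(y_{j-1})| .
\]
For $j<k$ and $j+1<n\le N_\omega+1$, equation \eqref{eq:adj} at $y_j$ reads
\[
u^n(y_{j+1})-u^n(y_j)=u^n(y_j)-u^n(y_{j-1})+h^2\Big(\frac{u^n-u^{n-1}}{\dt}+\check a^nu^n\Big)(y_j).
\]
By \eqref{eq:pos}, the last term is at most $\gamma^2U_j$ in absolute value. So $V_{j+1}\le V_j+\gamma U_j$ and $U_{j+1}\le U_j+\gamma V_{j+1}$, whence $U_{j+1}+V_{j+1}\le(1+\gamma)^2(U_j+V_j)$. Since $kh\le L$ and $y_0,y_{-1}\in\omega_h$,
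\[
|u^{N_\omega+1}(x)|\le e^{4L\dt^{-1/2}}(U_0+V_0)\le2h^{-3/2}\dt^{-1/2}e^{4L\dt^{-1/2}}\|u\|_{Q_\omega}.
\]
The final bound clearly holds for $x\in\omega_h$ too. We conclude with $1/h\le CN_\omega\le CT/\dt$.
\end{proof}

Put $R=A^{2/3}+1/\tau$, and let $C_4\ge2$ be a large constant. Since $\|u^M\|\le\|u^{N_\omega+1}\|$, Lemma~\ref{lem:side} gives \eqref{eq:obs} with $\rho=0$ and $K=\exp(2T+C_3\dt^{-1/2})$. This is the bound of Theorem~\ref{th:exact}(ii) when $\dt^{-1/2}\le C_4R$.

Suppose that $\dt^{-1/2}>C_4R$, and let $m=M-N_\omega-1$. Then $m+1=\tau/\dt>C_4\dt^{-1/2}\ge2$, so $m\dt\ge\tau/2$ and $m\ge C_4\dt^{-1/2}/2$. If $C_4\ge4C_2$, Proposition~\ref{pr:iter} applies on the last $m$ steps with $\eta=1/2$ and $s=\dt^{-1/2}$, and $\sigma\le4C_2R$. Here we use that $d=1$, since $sh$ may be large. As $\beta(s)=1+\eps_0$, we get
\[
\|u^M\|\le e^{CR}\big(\|u\|_{Q_\omega}+(1+\eps_0)^{-m/2}\|u^{N_\omega+1}\|\big).
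\]
For $C_4$ large, $(1+\eps_0)^{-m/2}\le\exp(-C_3\dt^{-1/2})$. Lemma~\ref{lem:side} then gives $\|u^M\|\le e^{CR}(1+e^{2T})\|u\|_{Q_\omega}$. Thus \eqref{eq:obs} holds in all cases with $\rho=0$ and the constant $K$ of Theorem~\ref{th:exact}(ii).

\subsection{The controls: proof of Theorems~\ref{th:relaxed} and~\ref{th:exact}(ii)}

Both theorems follow from the next lemma. It combines the penalized Hilbert Uniqueness Method \cite{Boy13} with the usual fixed-point argument, as in \cite{BLR14,GH21}. Put $F(t)=f(t)/t$ for $t\ne0$ and $F(0)=f'(0)$. Then $F$ is continuous and $|F|\le\|f'\|_\infty$.

\begin{lem}
If \eqref{eq:obs} holds for all potentials bounded by $A$, then \eqref{eq:sys} is $(\sqrt2K,\sqrt2\rho)$-controllable.
\end{lem}

\begin{proof}
Assume first that $\rho>0$, and put $\varepsilon=\rho/K$. For the linear system with a potential $\tilde a$ bounded by $A$, write $y^M=\mathcal Sg+\mathcal Lv$. By \eqref{eq:dual}, $\mathcal S^*u^0=u^M$ and $\|\mathcal L^*u^0\|_{Q_\omega}=\|u\|_{Q_\omega}$. Set
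\[
q=-(\mathcal L\mathcal L^*+\varepsilon^2)^{-1}\mathcal Sg,\qquad v=\mathcal L^*q,
\]
so that $y^M=-\varepsilon^2q$. By \eqref{eq:obs},
\[
\|v\|_{Q_\omega}^2+\varepsilon^2\|q\|^2=-(g,\mathcal S^*q)\le\sqrt2K\|g\|\big(\|v\|_{Q_\omega}^2+\varepsilon^2\|q\|^2\big)^{1/2}.
\]
Hence $\|v\|_{Q_\omega}\le\sqrt2K\|g\|$ and $\|y^M\|\le\sqrt2\rho\|g\|$.

The controlled state $y_{\tilde a}$ depends continuously on $\tilde a$. So $\tilde a\mapsto a+F(y_{\tilde a})$ is a continuous map of the finite-dimensional cube $\{\|\tilde a\|_\infty\le A\}$ into itself. By Brouwer's theorem it has a fixed point, and the corresponding pair $(y,v)$ solves \eqref{eq:sys}.

If $\rho=0$, apply this with a sequence $\rho_j\downarrow0$ and pass to a convergent subsequence of controls.
\end{proof}

\section{Further results and remarks}\label{sec:further}

\subsection{Lower bounds}

In this subsection constants may also depend on $T$ and $A$. A solution of \eqref{eq:sys} solves the linear system with potential $a+F(y)$. Hence \eqref{eq:dual} holds for it, when $u$ solves the adjoint equation for that potential. In particular, a control with cost $K$ and target $\rho$ gives
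\begin{equation}\label{eq:test}
(g,u^M)\le\big(K\|u\|_{Q_\omega}+\rho\|u^0\|\big)\|g\| .
\end{equation}
A solution of \eqref{eq:adj} can be prescribed at any one time. Earlier values are given by $u^{n-1}=(I-\dt\Delta_h+\dt\,\check a^n)u^n$, so the support grows by at most one grid step for each step backward. The next lemma describes the later values. Let $\zeta(x)=\prod_k\sin(\pi x_k/L)$ on $\Omega_h$.

\begin{lem}\label{lem:leak}
Let $u$ solve \eqref{eq:adj} with $\|\check a\|_\infty\le A$ and $u^{n_1}=\psi\ge0$, where $0\le n_1<M$. Suppose that the support of $\psi$ is at distance at least $r_1>0$ from $\omega_h$, and put $t=(M-n_1)\dt$. Then, with constants depending also on $r_1$,
\[
(u^M,\zeta)\ge c\,(\psi,\zeta),\qquad\|u^n\|_\omega\le C\exp\big(-c\min\{t^{-1},\dt^{-1/2},h^{-1}\}\big)\|\psi\|\quad(n_1\le n\le M).
\]
\end{lem}

\begin{proof}
The discrete maximum principle gives $u^n\ge0$ for $n\ge n_1$. The function $\zeta$ is an eigenfunction of $-\Delta_h$ with eigenvalue at most $d\pi^2/L^2$. So $(u^{n-1},\zeta)\le(1+C\dt)(u^n,\zeta)$ for $n>n_1$, which proves the first bound.

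For the second we use the exponential weights of Davies \cite{Dav89}. Let $\Phi=\sigma\dist(\cdot,\operatorname{supp}\psi)$, where $\sigma=\min\{r_1/(8dt),(8d\dt)^{-1/2},1/h\}$, and define $B$ by \eqref{eq:B}. As $|\delta_\xi\Phi|\le\sigma h\le1$,
\[
(Bz,z)\ge-2dh^{-2}(\cosh\sigma h-1)\|z\|^2\ge-2d\sigma^2\|z\|^2 .
\]
Therefore $z^n=e^\Phi u^n$ satisfies $\big(1-\dt(2d\sigma^2+A)\big)\|z^n\|\le\|z^{n-1}\|$, with $\dt(2d\sigma^2+A)\le3/4$. It follows that
\[
\|u^n\|_\omega\le e^{-\sigma r_1+4d\sigma^2t+2AT}\|\psi\|\le e^{2AT-\sigma r_1/2}\|\psi\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}(i) and (iii)]
Let $x_*\in\Omega_h$ be at distance $N_\omega h$ from $\omega_h$.

If $M\le N_\omega$, take $g=u^M=\mathbf 1_{\{x_*\}}$. For any potential, $u^n$ vanishes on $\omega_h$ for $1\le n\le M$. Then \eqref{eq:dual} gives $(y^M,u^0)=\|g\|^2\ne0$ for every control. This proves (i).

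If $M>N_\omega$, put $k=\min\{M-N_\omega,\lfloor N_\omega/2\rfloor\}$ and $n_1=N_\omega-k+1$. Let $u^{n_1}=\psi$ be the indicator function of $\{x\in\Omega_h:|x-x_*|<kh\}$. For $1\le n\le n_1$, the support of $u^n$ lies within $N_\omega-1$ steps of $x_*$, so it misses $\omega_h$. Lemma~\ref{lem:leak} applies with $r_1=L_\omega/4$ and $t\le2\tau$. Since $\psi=1$ on at least $k$ points, $(\psi,\zeta)\ge c(kh)^2$. Now \eqref{eq:test} with $g=\zeta$ and $\rho=0$ gives
\[
K\ge c(kh)^2\exp\big(c\min\{\tau^{-1},\dt^{-1/2},h^{-1}\}\big).
\]
We have $h/\dt\ge N_\omega h/T\ge c$, so $kh\ge c\tau$. Next, $T=\tau+N_\omega\dt\le(N_\omega+1)\tau$, so $1/\tau\le C/h$. Finally, $R=\min\{\tau^{-1},\dt^{-1/2}\}$ satisfies $1/\tau\le R+R^2$, because $\tau\ge\dt$. Thus $K\ge c(1+R)^{-4}e^{cR}$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
\textbf{Step 1. The case $M\le c/h$.} Fix a ball $\{|x-\bar x|\le4r_1\}\subset\Omega\setminus\overline\omega$. Let $\psi_0$ be the indicator function of the grid points with $|x-\bar x|\le r_1$. For $c$ small, the integer $p=\lfloor r_1/(2\sqrt d\,Mh)\rfloor$ is at least $1$. Define
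\[
\mathcal Mz(x)=p^{-d}\sum_{j\in\{0,\dots,p-1\}^d}z(x+jh),\qquad\psi=\mathcal M^{2M}\psi_0 .
\]
On $\ell^2(h\Z^d)$, the operator $\mathcal M$ has norm at most $1$, and each $\delta_\xi\mathcal M$ has norm at most $2/p$. So $\widetilde\Delta_h\mathcal M^2$ has norm at most $4d(ph)^{-2}\le CM^2$. The function $\psi$ is nonnegative, is supported in $\{|x-\bar x|\le2r_1\}$, and has the same sum as $\psi_0$. Hence $(\psi,\zeta)\ge c$ and $\|\psi\|\le C$.

Given $0\le n_1\le M$, let $u$ be the solution with $u^{n_1}=\psi$. For $n\le n_1$, $u^n$ is supported in $\{|x-\bar x|\le3r_1\}$ and so vanishes on $\omega_h$. Moreover,
\[
\|u^0\|=\big\|\big((I-\dt\widetilde\Delta_h)\mathcal M^2\big)^{n_1}\mathcal M^{2(M-n_1)}\psi_0\big\|\le C(1+CM)^{n_1}.
\]
With $n_1=M$ and $g=\zeta$, \eqref{eq:test} gives $\rho\ge c(1+CM)^{-M}$. Since $\dt M^2=TM$, this is (i) after enlarging $C$. With $n_1=\lfloor(1-\eta)M\rfloor$ we have $t\le(\eta+1/M)T$, and \eqref{eq:test} and Lemma~\ref{lem:leak} give
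\[
c\le CK\exp\big(-c\min\{1/\eta,\sqrt M\}\big)+C\rho\,(1+CM)^{(1-\eta)M}.
\]
This proves (ii).

\textbf{Step 2. The case $M>c/h$.} It suffices to find a nonzero solution that vanishes on $\omega_h$ for $1\le n\le M$. Indeed, $\|u^0\|\le(1+4d\dt/h^2)^M\|u^M\|$ for every solution, so \eqref{eq:test} with $g=u^M$ then yields $\rho\ge(1+4d\dt/h^2)^{-M}$.

For $d=1$ and $M\le N_\omega$, take $u^M=\mathbf 1_{\{x_*\}}$ as above. For $d\ge2$, take for $u^M$ the function of Kavian \cite{Zua05},
\begin{equation}\label{eq:kavian}
(-1)^{x_1/h}\,\mathbf 1_{\{x_1=x_2\}}\prod_{k\ge3}\sin(\pi x_k/L),\qquad x\in\Omega_h .
\end{equation}
It is an eigenfunction of $\Delta_h$, because the two diagonal neighbours of a point next to the diagonal carry opposite values. So each $u^n$ is a multiple of it and vanishes on $\omega_h$.
\end{proof}

\begin{rmk}\label{rk:sh}
Let $d\ge2$ and suppose that $\omega$ misses $\{x_1=x_2\}$. If the conclusion of Theorem~\ref{th:carleman} holds for some large $s$, then so does \eqref{eq:block}. Applying it to the solution generated by \eqref{eq:kavian} and letting $m\to\infty$ gives $\eps_0s^2\le4d/h^2$. So the range of $s$ in Theorem~\ref{th:carleman} is optimal up to a constant.
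\end{rmk}

\subsection{The space-discrete limit}

Fix $h\le h_0$ and a measurable potential bounded by $A$, and consider the differential system $u'-\Delta_hu+au=0$. Its implicit Euler approximations, with $a$ averaged over each time step, converge uniformly on $[0,T]$. We can thus let $\dt\to0$ in \eqref{eq:obs}. With $K=\exp\big(C(T^{-1}+A^{2/3}+AT)\big)$ we obtain
\[
\|u(T)\|\le K\Big(\int_0^T\|u(t)\|_\omega^2\,dt\Big)^{1/2}+\rho\|u(0)\| .
\]
Here $\rho=0$ if $d=1$, and $\rho=Ke^{-cT/h^2}$ if $d\ge2$ and $1/h\ge C(T^{-1}+A^{2/3})$. On uniform grids and for the Laplacian, this improves the remainder $e^{-c/h}$ of \cite{BLR14}.

\subsection{Some perspectives}

We have treated only the Laplacian on a uniform Cartesian grid. Variable diffusion coefficients, non-uniform meshes and the finite-element schemes of \cite{LW26} are not covered. The reduction \eqref{eq:split} and Lemma~\ref{lem:time} apply to any time-independent spatial operator, so what remains in those cases is an analogue of Lemma~\ref{lem:small}. For $d\ge2$ and $\dt\le h^2$, our upper and lower bounds for $\log(1/\rho)$ agree only up to a constant factor. We do not know the best constant, nor which regions $\omega$ allow $\rho=0$ with a uniform cost.

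\appendix
\section{Estimates of the commutator in space}\label{app}

\subsection{An exact formula}

Sums over $x$ or $y$ run over $h\Z^d$, and sums over $\xi,\xi'$ run over $\mathcal E$. Put
\[
\gamma_{\xi\xi'}(y)=\sinh\big(\delta_\xi\delta_{\xi'}\Phi(y)\big)\cosh\big(\Phi(y+\xi)-\Phi(y+\xi')\big).
\]

\begin{lem}
For $h\le r$ and all $s>0$, every grid function satisfies
\begin{equation}\label{eq:exact}
\mathcal C(z)\ge-h^{d-4}\sum_{y,\xi,\xi'}\gamma_{\xi\xi'}(y)\,z(y)\,z(y+\xi+\xi').
\end{equation}
\end{lem}

\begin{proof}
Let $\widetilde B$ be defined by \eqref{eq:B} at all points of $h\Z^d$. On $\Omega_h$ we have $\widetilde Bz=Bz$ and $\widetilde B^*z=B^*z$. A lattice point $x\notin\Omega_h$ has at most one neighbour $x+\xi$ in $\Omega_h$. That neighbour is closer to $x_0$, so $\delta_\xi\Phi(x)\ge0$ and $|\widetilde Bz(x)|\le|\widetilde B^*z(x)|$. Hence $2\,\mathcal C(z)\ge\|\widetilde Bz\|^2-\|\widetilde B^*z\|^2$.

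Write $\widetilde B=h^{-2}(2d-J)$, with $Jz(x)=\sum_\xi e^{-\delta_\xi\Phi(x)}z(x+\xi)$. The last difference equals $h^{-4}(\|Jz\|^2-\|J^*z\|^2)$. Expanding the squares at the point $x=y+\xi$ gives
\[
\|Jz\|^2-\|J^*z\|^2=2h^d\sum_{y,\xi,\xi'}\sinh\big(2\Phi(y+\xi)-\Phi(y)-\Phi(y+\xi+\xi')\big)\,z(y)\,z(y+\xi+\xi').
\]
Average this with the expression obtained by exchanging $\xi$ and $\xi'$. The identity $\sinh p+\sinh q=2\sinh\frac{p+q}2\cosh\frac{p-q}2$ turns the coefficient into $-\gamma_{\xi\xi'}(y)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

We assume $s\ge1$ and $sh\le1$. All derivatives of $\varphi$ are bounded on $\R^d$. We write $\Phi''$ for the Hessian form, and use repeatedly that $\sum_\xi\xi=0$ and $\sum_\xi\xi\otimes\xi=2h^2I$.

Since $\gamma_{-\xi,-\xi'}(y+\xi+\xi')=\gamma_{\xi\xi'}(y)$, the right-hand side of \eqref{eq:exact} equals $I_1+I_2$, where
\[
I_1=-h^{d-4}\sum_{y,\xi,\xi'}\gamma_{\xi\xi'}(y)z(y)^2,\qquad
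I_2=\frac{h^{d-4}}2\sum_{y,\xi,\xi'}\gamma_{\xi\xi'}(y)\big(z(y+\xi+\xi')-z(y)\big)^2 .
\]

\textbf{Step 1. The term $I_1$.} Taylor's formula gives
\[
\gamma_{\xi\xi'}=\delta_\xi\delta_{\xi'}\Phi+\tfrac12\Phi''(\xi,\xi')\big(\nabla\Phi\cdot(\xi-\xi')\big)^2+O(s^4h^5).
\]
Summed over $\xi$ and $\xi'$, the first term gives $h^4\widetilde\Delta_h^2\Phi=O(sh^4)$. The second gives $-4h^4\Phi''(\nabla\Phi,\nabla\Phi)$. Thus
\[
I_1\ge4s^3h^d\sum_x\varphi''(\nabla\varphi,\nabla\varphi)z^2-C(s+s^4h)\|z\|^2 .
\]

\textbf{Step 2. The term $I_2$.} Put $x=y+\xi$. Then $\gamma_{\xi\xi'}(y)=\Phi''(x)(\xi,\xi')+O(s^2h^3)$, and $z(y+\xi+\xi')-z(y)=\delta_{\xi'}z(x)-\delta_{-\xi}z(x)$. Moreover,
\[
\frac12\sum_{\xi,\xi'}\Phi''(\xi,\xi')(\delta_{\xi'}z-\delta_{-\xi}z)^2=4h^4\Phi''(Z,Z),\qquad Z=\frac1{2h^2}\sum_\xi\xi\,\delta_\xi z .
\]
The vector $Z$ is the centred difference gradient, and $|Z|^2\le|\nabla_hz|^2$. By \eqref{eq:phi},
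\[
\varphi''=\varphi\big(\lambda^2(x-x_0)\otimes(x-x_0)-\lambda I\big)\ge-\lambda\varphi I .
\]
Hence
\[
I_2\ge-4\lambda sh^d\sum_x\varphi|\nabla_hz|^2-Cs^2h\|\nabla_hz\|^2 .
\]

\textbf{Step 3. The multiplier.} Using $2z(x)z(x+\xi)=z(x)^2+z(x+\xi)^2-(\delta_\xi z(x))^2$, we find
\[
(Hz,\mu z)=h^{d-2}\sum_{x,\xi}\Big[\frac{\mu(x)}2\cosh(\delta_\xi\Phi)(\delta_\xi z)^2+\Big(\mu(x)-\frac{\mu(x)+\mu(x+\xi)}2\cosh\delta_\xi\Phi\Big)z(x)^2\Big].
\]
Summed over $\xi$, the coefficient of $z(x)^2$ in the bracket is $-h^2\mu|\nabla\Phi|^2+O(h^2+s^3h^3)$. Since $\cosh\ge1$ and $\mu=3\lambda\varphi$,
\[
2s(Hz,\mu z)\ge6\lambda h^d\sum_x\varphi\big(s|\nabla_hz|^2-s^3|\nabla\varphi|^2z^2\big)-C(s+s^4h)\|z\|^2 .
\]

\textbf{Step 4. Conclusion.} We have $\varphi''(\nabla\varphi,\nabla\varphi)=\lambda(\lambda|x-x_0|^2-1)\varphi|\nabla\varphi|^2$. Adding the three estimates gives
\begin{align*}
\mathcal C(z)+2s(Hz,\mu z)&\ge\lambda h^d\sum_x\varphi\Big(2s|\nabla_hz|^2+s^3\big(4\lambda|x-x_0|^2-10\big)|\nabla\varphi|^2z^2\Big)\\
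&\quad-C(sh+s^{-2})\big(s\|\nabla_hz\|^2+s^3\|z\|^2\big).
\end{align*}
Only points of $\overline\Omega$ contribute, and $\varphi\ge c$ there. At those with $|x-x_0|\ge r$ we have $4\lambda|x-x_0|^2-10\ge2$ and $|\nabla\varphi|\ge c$. The others lie in $\omega$. The lemma follows for $\eps_1$ small and $s_0$ large.\qed

\subsection{Proof of Lemma~\ref{lem:large}}

Let $d=1$ and $\nu(y)=\Phi(y+h)-2\Phi(y)+\Phi(y-h)$. In \eqref{eq:exact} only $\xi'=-\xi$ and $\xi'=\xi$ occur, and
\[
\gamma_{\xi,-\xi}(y)=-\sinh\nu(y)\cosh\big(\Phi(y+h)-\Phi(y-h)\big),\qquad\gamma_{\xi\xi}(y)=\sinh\nu(y+\xi).
\]
Using $2|z(y)z(y+2\xi)|\le z(y)^2+z(y+2\xi)^2$, we get $\mathcal C(z)\ge h^{-3}\sum_y\Gamma(y)z(y)^2$, where
\[
\Gamma(y)=2\sinh\nu(y)\cosh\big(\Phi(y+h)-\Phi(y-h)\big)-|\sinh\nu(y+h)|-|\sinh\nu(y-h)| .
\]
Since $sh\ge\eps_1$, we have $|\Gamma(y)|\le Csh^2e^{Csh}\le Cs^3h^4e^{Csh}$ for all $y$. It therefore suffices to prove that $\Gamma(y)\ge cs^3h^4$ for $y\in\Omega_h$ with $|y-x_0|\ge r$.

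Fix such a $y$, and let $h\le r/6$. On $[y-2h,y+2h]$ we have $\lambda|x-x_0|^2\ge4/3$, so $\varphi''\ge c$ and $|\varphi'|\ge c$ there. Hence
\[
csh^2\le\nu(y)\le Csh^2,\qquad0<\nu(y\pm h)\le(1+Ch)\nu(y),\qquad|\Phi(y+h)-\Phi(y-h)|\ge csh .
\]
The function $t\mapsto e^{-t}t^{-1}\sinh t$ decreases on $(0,\infty)$. It follows that
\[
\sinh\nu(y\pm h)\le(1+Ch)e^{Ch\nu(y)}\sinh\nu(y)\le e^{Ch(1+sh)}\sinh\nu(y).
\]
The function $\log\cosh$ is convex and vanishes at $0$. As $sh\ge\eps_1$, this gives $\cosh(csh)\ge e^{2c_1sh}$, with $c_1=(2\eps_1)^{-1}\log\cosh(c\eps_1)$. Choose $h_0$ so small that $Ch(1+sh)\le c_1sh$ whenever $h\le h_0$ and $sh\ge\eps_1$. Then
\[
\Gamma(y)\ge2\sinh\nu(y)\big(e^{2c_1sh}-e^{c_1sh}\big)\ge2csh^2(c_1sh)^2,
\]
which is the required bound.\qed

\end{document}
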